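\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\p}{\mathfrak{p}}

\title[Multiple tilings for non-unit Pisot substitutions]{A short proof of the multiple tiling theorem for non-unit Pisot substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minervino and Thuswaldner proved that the Rauzy fractals of an irreducible Pisot substitution, unit or not, form a multiple tiling of a space with Archimedean and $\p$-adic factors. We give a short proof which starts from the points that lie in the fewest tiles. These points form an open set that is mapped into itself by a contraction, and finitely many translates of this set cover the space. The regularity of Haar measure then forces it to have full measure. Earlier geometric proofs first establish that the tiles have null boundary and a measure disjoint subdivision. Here both facts are consequences. Irreducibility is not needed, and the tiling criterion based on property~(F) follows quickly.
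\end{abstract}

\maketitle

\section{Introduction}

The fractal tiles introduced by Rauzy~\cite{Ra} were defined for general irreducible unit Pisot substitutions by Arnoux and Ito~\cite{AI}. If the Pisot number $\alpha$ of the substitution $\sigma$ is not a unit, the tiles live in a space $K_\sigma$ that also has $\p$-adic factors (see Siegel~\cite{Si} and Sing~\cite{Sing}). In this generality Minervino and Thuswaldner~\cite[Theorem~9.2]{MT} proved the \emph{multiple tiling theorem}: each subtile of the Rauzy fractal is the closure of its interior, and the translates of the subtiles along the stepped surface cover almost every point of $K_\sigma$ the same number $m\ge1$ of times. The unit case is treated by Ito and Rao~\cite{IR} and Ei, Ito, and Rao~\cite{EIR} (see also \cite{BST10}). Analogous results for numeration systems are contained in \cite{KS,MS,ST}.

The proof in \cite{MT}, like the other geometric proofs known to us, is a chain of several results. After showing that the tiles cover $K_\sigma$, one computes the effect of $\alpha$ on Haar measure and applies the Perron--Frobenius theorem to see that the subdivision of a tile is measure disjoint. Baire's theorem provides inner points. These two facts imply that boundaries are null sets. One then proves that the translation set is repetitive, and finally compares two balls that avoid all boundaries and have different multiplicities. There is also a dynamical approach, in which the role of $m$ is played by the almost everywhere constant cardinality of the fibers of a factor map from a tiling space onto a torus or solenoid (see \cite{BBK,BK}). It requires the ergodic theory of these spaces.

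In the present paper we prove the constancy of the multiplicity directly. Let $N(z)$ be the number of tiles containing $z\in K_\sigma$, and let $W$ be the set on which $N$ attains its minimum. The proof consists of three observations.
\begin{itemize}
\item Each tile belongs to the subdivision of exactly one inflated tile. Thus $N(\alpha z)\le N(z)$, and $\alpha W\subset W$ (Lemma~\ref{lem:contract}).
\item The function $N$ does not increase under small perturbations, nor under a relatively dense set of translations. Thus $W$ is open and finitely many of its translates cover $K_\sigma$ (Lemmas~\ref{lem:lattice} and~\ref{lem:local}).
\item Every set with these properties has full measure (Lemma~\ref{lem:full}).
\end{itemize}
Boundary points and overlaps in the subdivision cannot lie in $W$, so they form null sets. In this way Theorem~\ref{thm:main} yields the multiple tiling theorem together with the basic properties in \cite[Theorem~8.3]{MT}. It holds for all primitive Pisot substitutions. The proof uses no computation of measures, no category argument, and no ergodic theory. Its only arithmetic input is the classical fact that the $S$-integers of a number field form a lattice.

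The first two observations are pointwise forms of known ideas. Subdivision and quasi-periodicity are the tools of \cite{IR,EIR,MT}, and the minimal multiplicity and its monotonicity under subdivision appear in \cite[Section~6.1]{BST19}. The third observation adapts the proof of Steinhaus's theorem on difference sets by regularity of the measure \cite{Ste,Str}. Our contribution is that it can be applied to $W$ before anything is known about the measure or the boundary of the tiles, which makes the middle part of the chain unnecessary. We do not address the Pisot conjecture, which asserts that $m=1$ in the irreducible case. (A proof of it is announced in \cite{Na}, where the basic properties of the tiles are taken as input.)

We conclude with the tiling criterion in terms of property~(F) and with two examples. Statements of \cite{MT} are numbered as in its arXiv version of February 2014, and none of them is used in our proofs.

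\section{Preliminaries}

\subsection{Pisot substitutions}
Throughout, $\sigma$ is a primitive substitution over a finite alphabet $\A$, and the dominant eigenvalue $\alpha$ of its incidence matrix $M_\sigma$ is a Pisot number. This includes the \emph{irreducible} Pisot substitutions of \cite{MT}, for which the characteristic polynomial of $M_\sigma$ is in addition irreducible over $\Q$. The \emph{prefix automaton} has vertex set $\A$ and an edge $b\xrightarrow{p}a$ for each factorization $\sigma(b)=pas$ with $a\in\A$. By primitivity it is strongly connected.

Let $K=\Q(\alpha)$ and fix a positive left eigenvector $(v_a)_{a\in\A}$ of $M_\sigma$ for $\alpha$ with entries in $K$. For a word $u=u_1\cdots u_\ell$ set $\delta(u)=v_{u_1}+\dots+v_{u_\ell}$, so that $\delta(\sigma(u))=\alpha\delta(u)$. The group $V=\sum_a\Z v_a$ satisfies $\alpha V\subset V$. Hence
\[
L=V\cdot\Z[\alpha^{-1}]=\bigcup_{k\ge0}\alpha^{-k}V
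\]
is a subgroup of $K$ with $\alpha L=L$.

\subsection{The representation space}
Let $\OO$ be the ring of integers of $K$, and let $S$ consist of the infinite primes of $K$ and the prime divisors of $(\alpha)$. Splitting off the real prime given by the inclusion $K\subset\R$, we write
\[
K_\alpha=\prod_{\p\in S}K_\p=\R\times K_\sigma .
\]
The diagonal embedding of $K$ in $K_\alpha$ is denoted by $\Phi(x)=(x,x')$, and $\mu$ is a Haar measure on the \emph{representation space} $K_\sigma$. As $\alpha$ is a Pisot number, $|\alpha|_\p<1$ holds in each factor of $K_\sigma$. Multiplication by $\alpha$ is therefore an automorphism of $K_\sigma$, and $\alpha^kz\to0$ uniformly for $z$ in a compact set.

We use the classical theorem that the ring of $S$-integers $\OO_S=\OO[\alpha^{-1}]$ is embedded by $\Phi$ as a discrete and cocompact subgroup of $K_\alpha$. It is obtained from the same statement for $K$ in its ad\`ele ring \cite[Chapter~IV, \S2]{We} by passing to the open subgroup $K_\alpha\times\prod_{\p\notin S}\OO_\p$ and dropping the compact factor.

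\begin{lemma}\label{lem:lattice}
The group $L$ has the following properties.
\begin{enumerate}[(i)]
\item If $J\subset\R$ is bounded and $C\subset K_\sigma$ is compact, then $\{x\in L\cap J: x'\in C\}$ is finite.
\item For each $\varepsilon>0$ there is a compact set $Q$ with $K_\sigma=\bigcup_{t\in L\cap[0,\varepsilon)}(Q+t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $V$ is finitely generated, and it spans $K$ over $\Q$ because $\{0\}\ne\alpha V\subset V$. Thus $q\OO\subset V\subset q^{-1}\OO$ for some integer $q\geq1$, and so $q\OO_S\subset L\subset q^{-1}\OO_S$. Since multiplication by $q$ is an automorphism of $K_\alpha$, the group $\Phi(L)$ is discrete and cocompact. Discreteness gives (i). By cocompactness, $K_\alpha=\Phi(L)+([-c,c]\times Q_0)$ for some $c>0$ and some compact set $Q_0$. Multiplying by $\alpha^{-k}$ with $k$ large, we get $K_\alpha=\Phi(L)+((-\frac\varepsilon2,\frac\varepsilon2)\times Q)$ with $Q=\alpha^{-k}Q_0$. Apply this to the points $(\frac\varepsilon2,z)$ to obtain (ii).
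\end{proof}

\section{The tiles of Dumont--Thomas numeration}

\subsection{Subtiles}
For $a\in\A$ the \emph{subtile} $\RR_\sigma(a)$ is the set of all sums $\sum_{i\ge0}\alpha^i\delta(p_i)'$, where $\cdots\xrightarrow{p_1}a_1\xrightarrow{p_0}a$ is a left-infinite walk in the prefix automaton. It is a continuous image of a non-empty compact space of walks, hence non-empty and compact. The union $\RR_\sigma$ of the subtiles is the \emph{central tile}. Sorting the walks according to their last $k$ edges gives the set equation
\begin{equation}\label{eq:set}
\RR_\sigma(a)=\bigcup_{\sigma^k(b)=pas}\big(\alpha^k\RR_\sigma(b)+\delta(p)'\big)\qquad(k\ge1).
\end{equation}
With $\Z^{(k)}_{\sigma,a}=\{\delta(p): pa\text{ is a prefix of }\sigma^k(b)\text{ for some }b\in\A\}$, it follows that
\begin{equation}\label{eq:limit}
\RR_\sigma(a)=\lim_{k\to\infty}\big\{x':x\in\Z^{(k)}_{\sigma,a}\big\}
\end{equation}
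in the Hausdorff metric.

\begin{remark}
These are the sets studied in \cite{MT}. There $\RR_\sigma(a)$ is defined as the closure of $\{x':x\in\Z_{\sigma,a}\}$, where $\Z_{\sigma,a}$ is the topological limit of the sets $\Z^{(k)}_{\sigma,a}$ in $\R$. A non-empty label $p_i$ contributes at least $\alpha^i\min_b v_b$ to a sum $\sum_i\alpha^i\delta(p_i)$. Hence $\Z_{\sigma,a}$ consists of the sums along those left-infinite walks ending in $a$ that have only finitely many non-empty labels. Such walks are dense among all walks ending in $a$, because the automaton is strongly connected and contains a cycle with empty labels. The two other constructions in \cite{MT} describe the subtiles as the non-empty compact solution of \eqref{eq:set} for $k=1$ and, in different coordinates, as the limit \eqref{eq:limit}.
\end{remark}

\subsection{The translation set and the multiplicity}
The \emph{translation set} is
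\[
\Gamma=\{(x,a)\in L\times\A:\ 0\le x<\delta(a)\},
\]
and the \emph{tile} with label $\xi=(x,a)\in\Gamma$ is $\RR(\xi)=\RR_\sigma(a)+x'$. (In \cite{MT} the label is written as $(x',a)$.) We study the family $\mathcal{C}_\sigma=(\RR(\xi))_{\xi\in\Gamma}$ by means of
\[
\Gamma(z)=\{\xi\in\Gamma: z\in\RR(\xi)\}\quad\text{and}\quad N(z)=\#\Gamma(z)\qquad(z\in K_\sigma).
\]

For fixed $b\in\A$, the intervals $[\delta(p),\delta(pa))$ attached to the edges $b\xrightarrow{p}a$ partition $[0,\alpha\delta(b))$. Given $(y,b)\in\Gamma$, choose the edge whose interval contains $\alpha y$ and put $T(y,b)=(\alpha y-\delta(p),a)$. The map $T:\Gamma\to\Gamma$ generates the expansions of Dumont and Thomas~\cite{DT}. From the definition and $\alpha L=L$ we get, by induction on $k$,
\begin{equation}\label{eq:preimage}
T^{-k}(x,a)=\big\{\big(\alpha^{-k}(x+\delta(p)),b\big):\ \sigma^k(b)=pas\big\}\qquad((x,a)\in\Gamma).
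\end{equation}

\begin{lemma}\label{lem:contract}
We have $\Gamma(\alpha z)=T(\Gamma(z))$ for each $z\in K_\sigma$. In particular, $N(\alpha z)\le N(z)$.
\end{lemma}

\begin{proof}
Let $\xi=(x,a)\in\Gamma$. Adding $x'$ to \eqref{eq:set} and using \eqref{eq:preimage}, both with $k=1$, gives $\RR(\xi)=\bigcup_{T\eta=\xi}\alpha\RR(\eta)$. So $\alpha z\in\RR(\xi)$ if and only if $\xi=T\eta$ for some $\eta\in\Gamma(z)$.
\end{proof}

In the next lemma we write $(x,a)+t=(x+t,a)$.

\begin{lemma}\label{lem:local}
For each $z\in K_\sigma$ the set $\Gamma(z)$ is finite, and there are an open neighborhood $B$ of $z$ and $\varepsilon>0$ such that
\[
\Gamma(w+t')\subset\Gamma(z)+t\qquad\text{for all }w\in B\text{ and }t\in L\cap[0,\varepsilon).
\]
\end{lemma}

\begin{proof}
Fix a compact neighborhood $B_0$ of $z$. Let $F$ be the set of pairs $(x,a)\in L\times\A$ such that $-1<x<\delta(a)$ and $\RR_\sigma(a)+x'$ meets $B_0$. It contains $\Gamma(z)$ and is finite by Lemma~\ref{lem:lattice}~(i). Choose $\varepsilon\in(0,1)$ such that no pair in $F$ has $-\varepsilon<x<0$. Let $B$ be the interior of $B_0$, minus those sets $\RR_\sigma(a)+x'$ with $(x,a)\in F$ that do not contain $z$.

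Now let $w\in B$, $t\in L\cap[0,\varepsilon)$, and $(x+t,a)\in\Gamma(w+t')$. Then $w\in\RR_\sigma(a)+x'$ and $-\varepsilon<x<\delta(a)$, so $(x,a)\in F$. The choice of $\varepsilon$ gives $x\ge0$, and the choice of $B$ gives $z\in\RR_\sigma(a)+x'$. Thus $(x,a)\in\Gamma(z)$.
\end{proof}

\section{Multiple tilings and property (F)}

\subsection{Multiple tiling property}
As in \cite{MT}, a family of compact subsets of $K_\sigma$ is a \emph{multiple tiling} of degree $m\ge1$ if every member is the closure of its interior and $\mu$-almost every point lies in exactly $m$ members. A \emph{tiling} is a multiple tiling of degree $1$. The following lemma contains all the measure theory needed for the multiple tiling property.

\begin{lemma}\label{lem:full}
Let $W\subset K_\sigma$ be an open set with $\alpha W\subset W$. If finitely many translates of $W$ cover $K_\sigma$, then $\mu(K_\sigma\setminus W)=0$.
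\end{lemma}

\begin{proof}
Let $K_\sigma=\bigcup_{i=1}^r(W+f_i)$. Multiplying by $\alpha^k$ shows that $K_\sigma=\bigcup_{i=1}^r(W+\alpha^kf_i)$ for every $k\ge0$. Let $C\subset K_\sigma\setminus W$ be compact and let $G\supset C$ be open. For large $k$ all the sets $C-\alpha^kf_i$ are contained in $G$, and hence
\[
\mu(C)\le\sum_{i=1}^r\mu\big(C\cap(W+\alpha^kf_i)\big)=\sum_{i=1}^r\mu\big((C-\alpha^kf_i)\cap W\big)\le r\,\mu(G\setminus C).
\]
By outer regularity, the right hand side can be made arbitrarily small. Thus $\mu(C)=0$, and $K_\sigma\setminus W$ is a countable union of such compact sets.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\sigma$ be a primitive Pisot substitution. Then $\mathcal{C}_\sigma$ is a multiple tiling of $K_\sigma$ of degree $m=\min_{z\in K_\sigma}N(z)$. More precisely, the following assertions hold.
\begin{enumerate}[(i)]
\item The set $W=\{z\in K_\sigma:N(z)=m\}$ is open and has full measure, and $m\ge1$.
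\item The boundary of each tile is disjoint from $W$ and hence has measure zero.
\item Each subtile is the closure of its interior.
\item If $\eta_1\ne\eta_2$ and $T^k\eta_1=T^k\eta_2$, then $\mu(\RR(\eta_1)\cap\RR(\eta_2))=0$. In particular, the union in \eqref{eq:set} is measure disjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $m$ is the minimum of $N$, Lemma~\ref{lem:contract} gives $\alpha W\subset W$. Let $z\in W$ and take $B$ and $\varepsilon$ from Lemma~\ref{lem:local}. Again by minimality,
\[
B+t'\subset W\qquad\text{for all }t\in L\cap[0,\varepsilon).
\]
The case $t=0$ shows that $W$ is open. Take $Q$ as in Lemma~\ref{lem:lattice}~(ii) and cover it by finitely many translates $B+f_i$. Then the sets $W+f_i$ cover $K_\sigma$, so $W$ has full measure by Lemma~\ref{lem:full}.

The union $Y$ of all tiles satisfies $\alpha Y\subset Y$ by Lemma~\ref{lem:contract}. Lemma~\ref{lem:lattice}~(ii), applied with $\varepsilon=\delta(a)$ for some letter $a$, yields a compact set $Q_1$ with $Y+Q_1=K_\sigma$. Hence $Y+\alpha^kQ_1=K_\sigma$ for all $k\geq0$, and $Y$ is dense. It therefore meets the non-empty open set $W$, which means that $m\ge1$.

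(ii) Let $z\in\partial\RR(\xi)$. The neighborhood $B$ of $z$ from Lemma~\ref{lem:local} contains a point $w\notin\RR(\xi)$. Then $\Gamma(w)\subset\Gamma(z)\setminus\{\xi\}$ and $\xi\in\Gamma(z)$, so $N(z)>N(w)\ge m$.

(iii) A point of $W$ lies in a tile by (i) and is an inner point of it by (ii). So some subtile has inner points, and by \eqref{eq:set} and primitivity all of them do. By \eqref{eq:set}, each subtile is thus a union of arbitrarily small sets with non-empty interior.

(iv) For $z\in W$, the map $T^k$ sends the $m$-element set $\Gamma(z)$ onto the $m$-element set $\Gamma(\alpha^kz)$, so it is injective on $\Gamma(z)$. Hence $\RR(\eta_1)\cap\RR(\eta_2)$ is disjoint from $W$. By \eqref{eq:preimage}, the sets in \eqref{eq:set} are the images of the tiles $\RR(\eta)$, $\eta\in T^{-k}(0,a)$, under the automorphism $\alpha^k$, which preserves null sets.
\end{proof}

\begin{remark}
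We count tiles by their labels, as is done in the proof in \cite{MT}. For an irreducible substitution over at least two letters, different labels give different sets anyway. Indeed, by (iii) and (iv) the numbers $\mu(\RR_\sigma(a))$ form a positive eigenvector of $M_\sigma$. By irreducibility they are rationally independent, so a tile determines its letter. It also determines its translation vector, since $K_\sigma$ has an Archimedean factor, so that a non-empty compact set has no period $x'\neq0$. (Over one letter $m=1$, by Theorem~\ref{thm:F} below.)
\end{remark}

\subsection{Finiteness property}
Let $\UU=\{(0,a):a\in\A\}$ and note that $T\UU\subset\UU$. The substitution has the \emph{geometric property (F)} if $\Gamma=\bigcup_{k\ge0}T^{-k}\UU$. The characterization below goes back to Akiyama~\cite{Ak} in the setting of beta-numeration. It is stated in \cite[Lemma~9.8]{MT} under the strong coincidence condition.

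\begin{proposition}\label{prop:F}
The geometric property (F) holds if and only if $\Gamma(0)\subset\UU$.
\end{proposition}

\begin{proof}
If (F) holds, then $\Gamma(0)=T^k(\Gamma(0))\subset\UU$ for large $k$, because $\Gamma(0)$ is finite. Conversely, let $\xi\in\Gamma$ and pick $z\in\RR(\xi)$. Lemmas~\ref{lem:contract} and~\ref{lem:local} give $T^k\xi\in\Gamma(\alpha^kz)\subset\Gamma(0)$ for large $k$.
\end{proof}

\begin{definition}[{cf.~\cite{AI}}]\label{def:scc}
The substitution $\sigma$ has \emph{strong coincidences on prefixes} if for all $b_1,b_2\in\A$ there are $k\geq1$, $a\in\A$, and factorizations $\sigma^k(b_i)=p_ias_i$, $i=1,2$, in which $p_1$ and $p_2$ have the same abelianization. Replacing $p_1,p_2$ by $s_1,s_2$ in the last requirement defines \emph{strong coincidences on suffixes}. The \emph{strong coincidence condition} asks for one of these two properties.
\end{definition}

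The next lemma is due to Arnoux and Ito~\cite{AI} for units and to Siegel~\cite{Si} for non-units.

\begin{lemma}\label{lem:scc}
Under the strong coincidence condition the subtiles are pairwise disjoint in measure.
\end{lemma}

\begin{proof}
Let $b_1\ne b_2$ and $\sigma^k(b_i)=p_ias_i$ be as in Definition~\ref{def:scc}, and set
\[
y_i=\alpha^{-k}\delta(p_i)=\delta(b_i)-\alpha^{-k}\delta(as_i).
\]
Then $T^k(y_i,b_i)=(0,a)$, so the two sets $\RR_\sigma(b_i)+y_i'$ are disjoint in measure by Theorem~\ref{thm:main}~(iv). In the case of prefixes we have $y_1=y_2$ and are done.

In the case of suffixes it follows that the sets $\RR_\sigma(b)+\delta(b)'$, $b\in\A$, are pairwise disjoint in measure. Each element of $\Z^{(k)}_{\sigma,b}+\delta(b)$ lies in $\Z^{(k)}_{\sigma,c}$ or equals $\alpha^k\delta(c)$ for some $c\in\A$. Since $\alpha^k\delta(c)'\to0\in\RR_\sigma$, we see from \eqref{eq:limit} that $\RR_\sigma(b)+\delta(b)'\subset\RR_\sigma$. Thus $\sum_b\mu(\RR_\sigma(b))\le\mu(\RR_\sigma)$, which proves the claim.
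\end{proof}

\begin{theorem}\label{thm:F}
Let $\sigma$ be a primitive Pisot substitution with the geometric property (F). If its subtiles are pairwise disjoint in measure, in particular if $\sigma$ satisfies the strong coincidence condition, then $\mathcal{C}_\sigma$ is a tiling.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:local} and Proposition~\ref{prop:F}, some neighborhood of $0$ meets no tiles other than the subtiles $\RR_\sigma(a)$. Almost every point of this neighborhood has $N\le1$, so $m=1$.
\end{proof}

\begin{remark}
This is the criterion of \cite[Theorem~9.9]{MT}. Read literally, \cite[Definition~2.1]{MT} lets the choice between prefixes and suffixes depend on the pair of letters, and Lemma~\ref{lem:scc} does not cover that reading. The proof in \cite{MT} uses the condition only through the measure disjointness of the subtiles, quoted from \cite{Si}, and this is the hypothesis of Theorem~\ref{thm:F}. Theorem~\ref{thm:main} involves no coincidence condition.
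\end{remark}

\section{Examples}

Since $m$ is the minimum of $N$, a single value of $N$ can decide the tiling property.

\subsection{An irreducible example}
We take $\sigma(1)=1^52$, $\sigma(2)=1^3$ from \cite{MT}. Here $\alpha=(5+\sqrt{37})/2$ and $K_\sigma=\R\times\Q_3$. Write $\bar x$ for the Galois conjugate of $x\in K$ and choose $(v_1,v_2)=(\alpha/3,1)$. Then $V=\bar\alpha^{-1}\OO$ is the set of elements of $L$ whose $3$-adic coordinate is integral. The digits are $j\alpha/3$ with $0\le j\le5$, and summing geometric series gives $\RR_\sigma\subset[-1.3,\,0.7]\times\Z_3$.

Let $(x,a)\in\Gamma(0)$. Then $x=i+j\alpha/3$ with $i,j\in\Z$, where $0\le x<\alpha/3$ and $-0.7\le\bar x\le1.3$. From $x-\bar x=j\sqrt{37}/3$ we get $j\in\{0,1\}$. If $j=1$, then $i=-1$ and $\bar x<-1$, which is excluded. This leaves the labels $(0,1)$, $(0,2)$, and $(1,1)$, all of which are mapped to $(0,1)$ by $T$. Hence $\Gamma(0)=T(\Gamma(0))=\{(0,1)\}$. So (F) holds and $\mathcal{C}_\sigma$ is a tiling.

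\subsection{A reducible example}
For the Thue--Morse substitution $\sigma(1)=12$, $\sigma(2)=21$ we have $\alpha=2$ and $K_\sigma=\Q_2$. With $v_1=v_2=1$ we get $L=\Z[\frac12]$ and $\RR_\sigma(1)=\RR_\sigma(2)=\Z_2$. As $L\cap[0,1)$ is a system of representatives of $\Q_2/\Z_2$, the function $N$ is constant equal to $2$, and $\Gamma(0)=\UU$. Thus, without irreducibility, property~(F) alone does not imply $m=1$.

\begin{thebibliography}{99}

\bibitem{Ak} S.~Akiyama, On the boundary of self affine tilings generated by Pisot numbers, \emph{J. Math. Soc. Japan} 54 (2002), 283--308.

\bibitem{AI} P.~Arnoux and S.~Ito, Pisot substitutions and Rauzy fractals, \emph{Bull. Belg. Math. Soc. Simon Stevin} 8 (2001), 181--207.

\bibitem{BBK} V.~Baker, M.~Barge, and J.~Kwapisz, Geometric realization and coincidence for reducible non-unimodular Pisot tiling spaces with an application to $\beta$-shifts, \emph{Ann. Inst. Fourier} 56 (2006), 2213--2248.

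\bibitem{BK} M.~Barge and J.~Kellendonk, Proximality and pure point spectrum for tiling dynamical systems, \emph{Michigan Math. J.} 62 (2013), 793--822.

\bibitem{BST10} V.~Berth\'e, A.~Siegel, and J.~M. Thuswaldner, Substitutions, Rauzy fractals and tilings, in \emph{Combinatorics, Automata and Number Theory}, Cambridge Univ. Press, 2010, 248--323.

\bibitem{BST19} V.~Berth\'e, W.~Steiner, and J.~M. Thuswaldner, Geometry, dynamics, and arithmetic of $S$-adic shifts, \emph{Ann. Inst. Fourier} 69 (2019), 1347--1409.

\bibitem{DT} J.-M. Dumont and A.~Thomas, Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions, \emph{Theoret. Comput. Sci.} 65 (1989), 153--169.

\bibitem{EIR} H.~Ei, S.~Ito, and H.~Rao, Atomic surfaces, tilings and coincidences II. Reducible case, \emph{Ann. Inst. Fourier} 56 (2006), 2285--2313.

\bibitem{IR} S.~Ito and H.~Rao, Atomic surfaces, tilings and coincidence I. Irreducible case, \emph{Israel J. Math.} 153 (2006), 129--155.

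\bibitem{KS} C.~Kalle and W.~Steiner, Beta-expansions, natural extensions and multiple tilings associated with Pisot units, \emph{Trans. Amer. Math. Soc.} 364 (2012), 2281--2318.

\bibitem{MS} M.~Minervino and W.~Steiner, Tilings for Pisot beta numeration, \emph{Indag. Math.} 25 (2014), 745--773.

\bibitem{MT} M.~Minervino and J.~M. Thuswaldner, The geometry of non-unit Pisot substitutions, \emph{Ann. Inst. Fourier} 64 (2014), 1373--1417; arXiv:1402.2002.

\bibitem{Na} K.~Nakaishi, Pisot substitution conjecture and Rauzy fractals, preprint, arXiv:2401.07771.

\bibitem{Ra} G.~Rauzy, Nombres alg\'ebriques et substitutions, \emph{Bull. Soc. Math. France} 110 (1982), 147--178.

\bibitem{Si} A.~Siegel, Repr\'esentation des syst\`emes dynamiques substitutifs non unimodulaires, \emph{Ergodic Theory Dynam. Systems} 23 (2003), 1247--1273.

\bibitem{Sing} B.~Sing, \emph{Pisot Substitutions and Beyond}, PhD thesis, Universit\"at Bielefeld, 2006.

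\bibitem{ST} W.~Steiner and J.~M. Thuswaldner, Rational self-affine tiles, \emph{Trans. Amer. Math. Soc.} 367 (2015), 7863--7894.

\bibitem{Ste} H.~Steinhaus, Sur les distances des points dans les ensembles de mesure positive, \emph{Fund. Math.} 1 (1920), 93--104.

\bibitem{Str} K.~Stromberg, An elementary proof of Steinhaus's theorem, \emph{Proc. Amer. Math. Soc.} 36 (1972), 308.

\bibitem{We} A.~Weil, \emph{Basic Number Theory}, 3rd ed., Springer, 1974.

\end{thebibliography}

\end{document}
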